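# Optimal Regret for Bayesian Recommendation with Unknown Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the online Bayesian recommendation problem of Feng, Tang and Xu, a platform observes one of $m$ product states in each of $T$ rounds and sends a signal to a user whose preferences it does not know. They proved regret bounds $O(m2^m\log\log T)$ and $O(m^6\log^{O(1)}(mT))$, and asked whether $\mathrm{poly}(m)\cdot\log\log T$ is possible. We give a policy with regret $O(m\log m+\log\log T)$ on every instance, and a matching lower bound for $T\ge m^2\log m$. More generally, if a scheme may use at most $s\le m$ signals, the optimal regret is $\Theta(\frac{m^2\log m}{s}+\log\log T)$ for $T\ge \frac{m^3\log m}{s}$. Thus direct recommendations, which suffice when preferences are known, multiply the horizon-independent cost of learning by $\Theta(m)$.

## 1. Introduction

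A recommendation platform usually knows more about its products than its users do, and less about what those users want. It must learn their preferences from their reactions to its recommendations, and each failed experiment costs revenue.

**Example 1 (Video labels).** A service sorts videos into $m$ types and attaches a label to each video that it shows. A new viewer watches if the label makes the video attractive in expectation. The service would like to pool types that the viewer enjoys with as many other types as he will tolerate. It does not know which types these are, and the enjoyable ones may be very rare.

Feng, Tang and Xu (2022) formalized this as the *online Bayesian recommendation* problem. When the user's ranking of the states is known, they showed that the optimal regret is $\Theta(\log\log T)$. When it is unknown, one of their policies is exponential in $m$ and the other is polylogarithmic in $T$. Their first open problem asks for either a policy with regret $\mathrm{poly}(m)\cdot\log\log T$ or a stronger lower bound. We give both.

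### 1.1 Our Contributions and Techniques

Suppose each scheme may use at most $s\ge2$ signals, where $s=\infty$ means no restriction. Put

$$D=\frac{m^2\log m}{\min\{s,m\}}.$$

**Theorem (Informal).** *Regret $O(D+\log\log T)$ is achievable for all $m$, $s$ and $T$. This is optimal whenever $T\ge mD$.*

| | Regret | Matching lower bound |
|---|---|---|
| Feng, Tang and Xu | $O(\min\{m2^m\log\log T,\ m^6\log^{O(1)}(mT)\})$ | for fixed $m$ |
| This paper, unrestricted schemes | $O(m\log m+\log\log T)$ | for $T\ge m^2\log m$ |
| This paper, direct schemes ($s=2$) | $O(m^2\log m+\log\log T)$ | for $T\ge m^3\log m$ |

All hidden constants are absolute. We assume no lower bound on prior probabilities and no separation between utilities.

**Finding a first persuasive signal.** The term $D$ pays for reaching a constant fraction of the optimal payoff. We test many pairs of states at once, each with its own signal and a random mixing ratio. A potential argument shows that this soon uncovers either much of the user's surplus or a large mass of states that he barely dislikes. Either discovery leads to the other.

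**Separating $m$ from $\log\log T$.** Near the optimum, an accepted recommendation is almost free, while a rejected one costs constant regret. We square the accuracy in each of $O(\log\log T)$ stages. Measuring every state in every stage would cost $m\log\log T$. However, a tie between two states can be confirmed using only accepted recommendations, and states that cease to be tied are soon classified for good. In total we need only $O(m+\log\log T)$ measurements.

**Lower bound.** We hide one tolerable common state and an unknown number of attractive rare states. The platform must guess a pair of states and a mixing ratio together. The ratio accounts for the factor $\log m$.

### 1.2 Related Work

First, the one-round problem is Bayesian persuasion (Kamenica and Gentzkow 2011), and the closest work is Feng, Tang and Xu (2022). From it we take the model, the checking subroutine and the $\Omega(\log\log T)$ lower bound. Halving a guess of the optimal payoff, testing two-state signals and constructing an interior point are also their ideas.

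Second, other learning models for persuasion involve adversarial receiver types (Castiglioni et al. 2020), an unknown prior (Zu et al. 2021), or an unknown prior and unknown utilities (Bacchiocchi et al. 2024). Doubly logarithmic regret is obtained by Li and Lin (2024) for an unknown prior with binary actions, and by Pan et al. (2026) for an unknown scalar bias. Both assume known utilities and allow instance-dependent constants. We repair an almost persuasive signal by mixing in a strictly persuasive one, as in the robustification of Zu et al. and of Li and Lin. Yang and Zhang (2024) show that direct schemes can be suboptimal for a different reason, namely approximate best responses.

Third, our one-dimensional search is the conservative price search of Kleinberg and Leighton (2003). In $d$-dimensional contextual pricing, the regret is $O(d\log\log T+d\log d)$ and $\Omega(d\log\log T)$ (Paes Leme and Schneider 2018, Liu et al. 2021). The product of dimension and $\log\log T$ is therefore unavoidable there, although we avoid it here. Our elimination of states is in the spirit of prune-and-search for the fractional knapsack problem (Balas and Zemel 1980).

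## 2. Preliminary

### 2.1 Basic Setup

There are $m\ge2$ states with a known prior $\lambda$. We discard states of probability zero. Every user has the same unknown utility $\rho(i,a)$ for action $a\in\{0,1\}$ in state $i$.

In each round the platform commits to a signaling scheme, possibly chosen at random. A fresh state is drawn from $\lambda$ and a signal is sent. The user takes the best action for his posterior, breaking ties toward action 1. The platform observes the state, the signal and the action $a$, and earns $a$.

We identify a *signal* with the vector $0\le x\le\lambda$, where $x_i$ is the probability that the state is $i$ and this signal is sent. A *scheme* is a finite family of signals summing to $\lambda$. Define

$$c_i=\rho(i,0)-\rho(i,1),\qquad \omega_i=-c_i\lambda_i,\qquad h(x)=-\sum_i c_ix_i,\qquad |x|=\sum_i x_i .$$

We call $c_i$ the *cost* of state $i$ and $|x|$ the *mass* of $x$. A state is *good* if $\omega_i>0$. The user *accepts* $x$ (takes action 1) exactly when $h(x)\ge0$. In that case $x$ is *incentive compatible* (IC).

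Let $B=\sum_i\max\{\omega_i,0\}$. As in Feng, Tang and Xu, we exclude trivial instances by assuming $B>0$ and $h(\lambda)<0$.

For a vector $x$ and a set $S$, write $x(S)=\sum_{i\in S}x_i$, and let $x_S$ be $x$ with the coordinates outside $S$ set to zero. The unit vectors are $e_i$, and $\mathbf 1_S$ is the indicator vector of $S$. Logarithms are in base 2, and $T$ exceeds an absolute constant.

### 2.2 Stackelberg Regret and Benchmark

The payoff $U(\pi)$ of a scheme is the total mass of its IC signals. Their sum is IC, so the optimal payoff is

$$V=\max\{|x|:0\le x\le\lambda,\ h(x)\ge0\}>0.$$

The *regret* of a policy is $\mathbb E\sum_{t\le T}(V-U(\pi_t))$. Let $R_s(m,T)$ be the minimax regret over instances with $m$ states, when each scheme has at most $s$ signals.

The benchmark is a fractional knapsack problem. Let $\tau$ be the least $t$ with $\omega(\{i:c_i\le t\})<0$. Then $\tau>0$ and

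$$\omega(\{c<\tau\})\ \ge\ 0\ >\ \omega(\{c\le\tau\}).\tag{1}$$

The greedy optimum $x^*$ has $x_i^*=\lambda_i$ if $c_i<\tau$, has $x_i^*=0$ if $c_i>\tau$, and satisfies $h(x^*)=0$. In particular, $B=\sum_{c_i>0}c_ix_i^*\le\tau V$.

Every round has nonnegative regret. For upper bounds we may therefore let exploration run to completion, even past round $T$.

### 2.3 Two Useful Subroutines

To *check* a signal $x$, use the direct scheme $\{x,\lambda-x\}$ until $x$ is sent. The user's action then reveals whether $x$ is IC.

**Lemma 1 (Feng, Tang and Xu).** *Checking $x$ has expected regret at most $V/|x|-\mathbf 1[x\text{ is IC}]$.*

*Proof.* The check lasts $1/|x|$ rounds in expectation, and each has regret at most $V-|x|\cdot\mathbf 1[x\text{ is IC}]$. ∎

Now let $p=\min\{s-1,m\}/m$, and let $(y^j)_{j\in[m]}$ be nonnegative vectors with $\sum_jy^j\le\lambda$. Unspecified members are zero. To *offer* this family for one round, choose $pm$ indices uniformly at random. Use their vectors as signals, and put all remaining probability in one further signal. This scheme has at most $s$ signals, and $y^j$ is sent with probability $p|y^j|$.

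## 3. An Optimal Recommendation Policy

**Theorem 1.** *For all $m\ge2$, $s\ge2$ and $T$, the policy below uses at most $s$ signals per round and has regret $O(D+\log\log T)$.*

**Overview of the algorithm.** Exploring phase I finds an IC signal whose mass is comparable to $V$. Exploring phase II determines the scale of each state. Exploring phase III improves the signal until its mass is at least $(1-1/T)V$. The exploiting phase uses the corresponding direct scheme in all remaining rounds. Only phase I uses more than two signals.

### 3.1 Exploring Phase I: Finding a Large IC Signal

We run Procedure 1 for $u=1,\frac12,\frac14,\dots$ until it returns a signal. For a large absolute constant $C_0$, put

$$q=\frac{u}{8m},\qquad \ell=\log(8m),\qquad N=\left\lceil \frac{C_0\ell}{pq}\right\rceil=O(D/u).$$

**Procedure 1.** Each step lasts $N$ rounds. A vector counts as accepted or rejected only when it is actually sent.

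1. *Classify the frequent states.* Offer $y^j=qe_j$ for all $j$ with $\lambda_j\ge q$. Let $J_0$ and $J$ be the sets of accepted and rejected indices. If $\lambda(J_0)\ge u/8$, return $\lambda_{J_0}$.

2. *Match.* Start with $G=M=\emptyset$. In each round, draw a uniform permutation $\sigma$ of $[m]$ and a uniform $r\in\{q,2q,4q,\dots\}\cap[q,u/2]$. For each $j\in J\setminus M$ with $i=\sigma(j)\notin J\cup G$, offer
$$y^j=\min\{1,\lambda_j/r\}\,(\lambda_ie_i+re_j).$$
If $y^j$ is accepted, add $i$ to $G$ and $j$ to $M$. If $\lambda(M)<u/8$ at the end of this step, go to step 5.

3. *Rank the matched states.* For $j\in M$, start with $a_j=1/(2m)$ and offer $y^j=a_j\lambda_G+(q/4)e_j$. Double $a_j$ after each rejection of $y^j$, and withdraw $y^j$ once it is accepted. At the end, form $f\le\lambda_M$ of mass $u/8$ by filling states in increasing order of $a_j$.

4. *Find more good states.* Offer $y^i=\lambda_ie_i+f/(4m)$ for all $i\notin J$. Add the accepted indices to $G$.

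5. *Find more cheap states.* Offer $y^j=\lambda_G/m+qe_j$ for all $j\in J$, and let $J'$ be the set of accepted indices. If $\lambda(J')\ge u/8$, return $\lambda_G+f'$ for any $0\le f'\le\lambda_{J'}$ of mass $u/8$. Otherwise return nothing.

**Lemma 2.** *Every family offered by Procedure 1 has sum at most $\lambda$. Any returned signal is IC and has mass at least $u/8$. If $u\le V$, a signal is returned with probability at least $3/4$.*

*Proof.* **Validity.** States in $J_0$ have $c_j\le0$, and states in $J$ have $c_j>0$. An acceptance in step 2 gives $\omega_i\ge rc_j\ge qc_j>0$. After that step we therefore have

$$\omega(G)\ge q\sum_{j\in M}c_j.\tag{2}$$

A rejection in step 3 means $a_j\omega(G)<qc_j/4$. Hence at all times

$$a_j\le\max\left\{\frac1{2m},\ \frac{qc_j}{2\omega(G)}\right\}.\tag{3}$$

By (2) and (3), $\sum_ja_j\le1$, so the family in step 3 is valid. The vectors in step 2 have disjoint supports, and validity in the other steps is immediate.

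Step 4 adds only good states, since $h(f)<0$. Each $j\in J'$ has $c_j\le8\omega(G)/u$, so $h(\lambda_G+f')\ge0$.

**Sampling.** Say that step 1, 4 or 5 *completes* if every offered vector is sent, and that step 3 completes if every vector is withdrawn. In these steps each offered vector has mass at least $q/4$. It is therefore sent with conditional probability at least $pq/4$ per round. Since $a_j\le1$, no index needs to be sent more than $\ell$ times. For large $C_0$, a Chernoff bound and a union bound show that each of these steps completes with probability at least $19/20$.

**The matching step.** Let $u\le V$, and suppose step 1 completes without returning. Put

$$x=(u/V)x^*,\qquad \bar c=2B/u,\qquad C=\{j\in J:c_j\le\bar c\}.$$

Since $x$ is IC, it puts mass at most $u/2$ on states of cost above $\bar c$. It puts at most $u/8$ on states with $\lambda_j<q$, and at most $u/8$ on $J_0$. Thus $x(C)\ge u/4$.

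For good $i$, put $r_i=\omega_i/\bar c$. These numbers sum to $u/2$. We claim that, with probability at least $19/20$, step 2 ends with

$$\sum_{i\in G}r_i\ge u/8\qquad\text{or}\qquad x(M\cap C)\ge u/8.\tag{4}$$

Consider the potential $\Phi=\sum_{i\in G}r_i+x(M\cap C)$, which is at most $3u/2$. While (4) fails, the good states $i\notin G$ with $r_i\ge q$ have $\sum r_i\ge u/4$. Also $x(C\setminus M)\ge u/8$.

Fix such an $i$ and some $j\in C\setminus M$. With probability at least $1/(m\ell)$, we draw $\sigma(j)=i$ and $r\in(r_i/2,r_i]$. Then $y^j$ is IC and has mass at least $\min\{r_i,x_j\}/2$. If it is sent, $\Phi$ grows by $r_i+x_j$. Since $\min\{r_i,x_j\}(r_i+x_j)\ge r_ix_j$, the expected growth of $\Phi$ in this round is at least

$$\frac{p}{2m\ell}\sum_{i,j}r_ix_j\ \ge\ \frac{pu^2}{64m\ell}=\frac{pqu}{8\ell}.$$

Once (4) holds, it continues to hold. So the probability that it fails after $N$ rounds is at most $12\ell/(pqN)\le1/20$.

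**Completion.** Suppose (4) holds and every later step that is run completes. We show that $\omega(G)\ge B/4$ at the start of step 5. The first alternative in (4) says exactly this.

Under the second alternative, steps 3 and 4 are run. After step 3, every $j\in M$ has $c_j\le4a_j\omega(G)/q$. For $j\in M\cap C$, inequality (3) bounds this upper estimate by $\max\{16B/u,2c_j\}\le8\bar c$. Since $\lambda(M\cap C)\ge u/8$, every state used in $f$ has cost at most $8\bar c$. Hence $-h(f)\le2B$. Step 4 then finds every $i$ with $\omega_i\ge B/(2m)$, which gives $\omega(G)\ge B/2$.

Finally, $\omega(G)\ge B/4$ implies $C\subseteq J'$, so step 5 returns a signal. The total failure probability is at most $5/20$. ∎

Let $x^0$ be the returned signal, let $\hat u$ be the last guess, and put $v_0=\hat u/8\le|x^0|$.

**Lemma 3.** *We have $\mathbb E[V/v_0]\le32$, and exploring phase I has regret $O(D)$.*

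*Proof.* The first guess that is at most $V$ exceeds $V/2$. By Lemma 2,
$$\mathbb E[1/\hat u]\le\frac2V\sum_{k\ge0}2^k4^{-k}=\frac4V.$$
The phase lasts $O(D/\hat u)$ rounds, each with regret at most $V$. ∎

### 3.2 Exploring Phase II: Calibrating the States

Let $\epsilon_0=1/(100m^2)$ and $\epsilon_{k+1}=\epsilon_k^2$. Let $K=O(\log\log T)$ be the least positive integer with $\epsilon_K\le1/T$.

**A strictly IC signal.** Check $\frac12(x^0+\lambda_ie_i)$ for every $i$. Let $P$ be the set of indices for which it is IC, and let $g$ be the average of these IC signals. Every good state lies in $P$, so $B/(2m)\le h(g)\le B$. Also $|g|\ge v_0/2$, and $\lambda_i\le2mg_i$ for $i\in P$.

Multiplying all costs by a positive number does not change the user's behavior. We may therefore assume $h(g)=1$, and then $1\le B\le2m$.

**Capacities.** Define $\kappa_i=\lambda_i$ if $c_i\le0$, and $\kappa_i=\min\{\lambda_i,1/c_i\}$ otherwise. Every IC signal $x$ has $c_ix_i\le B$, so

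$$x_i\le2m\kappa_i.\tag{5}$$

One check decides whether a given $\kappa>0$ satisfies $\kappa\le\kappa_i$. The answer is no if $\kappa>\lambda_i$. Otherwise it is yes exactly when $\frac12(g+\kappa e_i)$ is IC. We use this in two ways.

1. Start with $v=v_0$. For each $i$ in turn, while $4v\le\kappa_i$, replace $x^0$ by $\frac12(g+4ve_i)$ and then double $v$. At the end, $x^0$ is IC, $|x^0|\ge v$, and $\kappa_i<4v$ for all $i$.
2. For each $i$, bisect over $k\in\{0,\dots,K-1\}$ to determine which of the nested sets $A_k=\{i:\kappa_i\ge v\epsilon_k^8\}$ contain $i$.

The checks that double $v$ have total regret at most $V/v_0$, by a geometric sum. There are $O(m\log(K+1))$ other checks, each of mass at least $v_0/4$. By Lemmas 1 and 3, this phase has regret

$$O(m\log(K+1))=O(m\log m+K),\tag{6}$$

where we used $\log y\le y$ with $y=(K+1)/m$.

**Normalization.** From now on, replace the upper bound $\lambda_i$ on signals by $\min\{\lambda_i,8mv\}$, and redefine $\omega$, $\tau$ and $x^*$ accordingly. Checks are still implemented with the true prior. By (5), every IC signal has all coordinates strictly below $8mv$. The set of IC signals is thus unchanged, as are $V$, $B$ and the capacities, and we still have $h(\lambda)<0$.

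We also measure mass in units of $v$: divide all masses by $v$ and multiply all costs by $v$. This preserves $h$ and the bound in Lemma 1. In these units,

$$1\le|x^0|\le V\le|\lambda|\le8m^2,\qquad \tau\ge B/V>3\epsilon_0.\tag{7}$$

The definition of $A_k$ and (5) give

$$\lambda_i\ge\epsilon_k^8\ \text{ and }\ -2m\epsilon_k^{-8}\le c_i\le\epsilon_k^{-8}\ \text{ for } i\in A_k,\qquad x^*(A_k)\ge(1-\epsilon_k^7)V.\tag{8}$$

### 3.3 Exploring Phase III: Towards Additive Regret

Stage $k=0,\dots,K-1$ starts with an IC signal $x^k$ and produces an IC signal $x^{k+1}$ with

$$|x^{k+1}|\ge(1-\epsilon_{k+1})V.\tag{9}$$

Within a stage, write $\epsilon=\epsilon_k$, $A=A_k$ and $\eta=\eta_k=\epsilon_k^6$. We use $100m^2\epsilon\le1$ throughout.

**Searching.** Suppose $t^*$ lies in a known interval, and for each $t$ in it we have a signal that is IC exactly when $t\le t^*$. A *search* shrinks the interval to at most $\epsilon^{29}$ times its length and returns the left endpoint.

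- In stage 0 it uses bisection, which takes $O(\log m)$ checks.
- In later stages it makes 29 passes. Each pass divides the interval into $1/\epsilon$ equal parts and checks the division points from left to right, stopping at the first rejection.

**A signal near indifference.** For $\theta\in[0,1]$, put

$$g'=\tfrac12g+\epsilon^9\mathbf 1_A,\qquad b(\theta)=(1-2\epsilon^3)\big((1-\theta)x^k+\theta\lambda_A\big)+\epsilon^3g'.$$

By (8), $g'\le\lambda$ and $h(g')\ge\frac12-m\epsilon\ge0$. So every $b(\theta)$ is a signal, and $b(0)$ is IC.

We check $b(1)$. If it is IC, we set $x^{k+1}=b(1)$ and end the stage. Then (9) follows from (8).

Otherwise we call the stage *full*. The affine function $h(b(\theta))$ is then decreasing, with slope at most $B+|\lambda|\epsilon^{-8}\le\epsilon^{-9}$ in absolute value. A search for its root gives a signal $b=b(\theta)$ with $0\le h(b)\le\epsilon^{20}$. Let $\zeta=h(b)/\epsilon^{13}\in[0,\epsilon^7]$.

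**Lemma 4.** *Let $|t|\le\epsilon^{-9}$. Let $d$ be $\pm e_j$ with $j\in A$, or $-\lambda_je_j$ with $j\in P$, or $\lambda_S$ for any set $S$. Then $b+\epsilon^{13}(d-tg)$ is a signal, and it is IC exactly when $t\le h(d)+\zeta$. Its mass, like that of every $b(\theta)$, is at least*
$$(1-2\epsilon^3)\min\{|x^k|,\ (1-\epsilon^7)V\}.$$

*Proof.* This vector is $b$ with $g'$ replaced by $w=g'+\epsilon^{10}(d-tg)$. For validity and mass, it suffices to show $0\le w\le2\lambda$.

We have $\epsilon^{10}|t|\le\epsilon$. The negative part of $\epsilon^{10}d$ is at most $\epsilon^9\mathbf 1_A$ when $d=-e_j$. It is at most $\epsilon g$ when $d=-\lambda_je_j$, because $\lambda_j\le2mg_j$. Hence $w\ge0$. The positive part of $\epsilon^{10}d$ is at most $\epsilon^2\lambda$ by (8), so $w\le2\lambda$.

The IC condition follows from $h(g)=1$. ∎

Write $\mathrm{Test}(d,t)$ for the check of this signal. If $|h(d)|\le2m\epsilon^{-8}$, a search over $t\in[-\epsilon^{-9},\epsilon^{-9}]$ finds $h(d)$ to within $\epsilon^7$. We call this *measuring* $h(d)$.

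**The rest of a full stage.** Across stages we maintain sets $I$ and $X$ of *included* and *excluded* states. Both are initially empty, and they satisfy the invariant

$$I\subseteq\{c<\tau\},\qquad X\subseteq\{c>\tau\}.\tag{10}$$

By (1), this implies $|\omega(I)|\le B$, so $\omega(I)=h(\lambda_I)$ can be measured.

A state is *mature* in stage $k$ if $k\ge3$ and it lies in $A_{k-3}$. Since $\epsilon_{k-3}^8=\epsilon$, a mature state has $\lambda_i\ge\epsilon$ and $c_i\le1/\epsilon$.

**Procedure 2.**

1. *Screen.* For each $j\in P\setminus(A\cup I)$, run $\mathrm{Test}(-\lambda_je_j,0)$, and add $j$ to $I$ if it is rejected. Then define the *live* states $L=A\setminus(I\cup X)$ and the *dormant* states $Z=[m]\setminus(A\cup I)$. The sets $I,X,L,Z$ partition $[m]$.

2. *Estimate.* Measure $\omega(I)$, obtaining $\hat W$. List the states of $L$ that were live in the previous full stage, sorted by their estimates from that stage, and append the rest of $L$. Measure the cost $c_j=-h(e_j)$ of the first state. For each later state $j$, let $\hat c$ be the most recently measured cost, and run
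$$\mathrm{Test}(e_j,-\hat c-\eta/2)\quad\text{and}\quad\mathrm{Test}(-e_j,\hat c-\eta/2).$$
If both are accepted, set $\hat c_j=\hat c$. Otherwise measure $c_j$. For every measured state, $\hat c_j$ is the measured value.

3. *Optimize.* Let $F$ be the set of signals that equal $\lambda$ on $I$ and vanish on $X\cup Z$. For $z\in F$, put $\hat h(z)=\hat W-\sum_{j\in L}\hat c_jz_j$. Choose $z\in F$ of maximum mass subject to $\hat h(z)\ge-2\epsilon^5$, and set
$$x^{k+1}=(1-\epsilon^3)z+\epsilon^3g.$$

4. *Settle.* Put $S(t)=I\cup\{j\in L:\hat c_j\le t\}$ and $H(t)=\hat h(\lambda_{S(t)})$. Apply the following rules to all $i\in L$ simultaneously.
   - If $\hat c_i\le2\epsilon$, add $i$ to $I$.
   - Otherwise, if $i$ is mature and $H(\hat c_i+3\eta)>\epsilon^3$, add $i$ to $I$.
   - Otherwise, if $i$ is mature and $H(\hat c_i-3\eta)<-\epsilon^3$, add $i$ to $X$.

A live state *survives* the stage if step 4 adds it to neither set.

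**Lemma 5.** *In a full stage:*

*(a) $x^{k+1}$ is IC and satisfies (9);*

*(b) invariant (10) is preserved;*

*(c) if two mature survivors have costs both below $\tau$ or both above $\tau$, their costs differ by at most $5\eta$.*

*Proof.* By Lemma 4, a rejection in step 1 means $\omega_j>\zeta\ge0$, so that step preserves (10). An acceptance means $\omega_j\le\epsilon^7$. Since $P$ contains every good state,

$$\sum_{j\in Z}\max\{\omega_j,0\}\le\epsilon^6.\tag{11}$$

In step 2, both tests are accepted exactly when $|c_j-\hat c|\le\eta/2+\zeta$. Hence $|\hat c_j-c_j|\le\eta$ for every live $j$. It follows that $|\hat h-h|\le\epsilon^7+\eta|\lambda|\le\epsilon^5$ on $F$.

**Part (a).** By (10), $x^*_{I\cup L}$ lies in $F$. By (11) its $h$-value is at least $-\epsilon^6$, so it is feasible in step 3. By (8) its mass is at least $(1-\epsilon^7)V$. The chosen $z$ therefore has $|z|\ge(1-\epsilon^7)V$ and $h(z)\ge-3\epsilon^5$. Thus $h(x^{k+1})\ge\epsilon^3-3\epsilon^5\ge0$ and $|x^{k+1}|\ge(1-\epsilon^2)V$.

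**Two bounds on $H$.** First let $\eta\le t<\tau-\eta$. Then $S(t)\subseteq\{c<\tau\}$. Every state of $\{c<\tau\}$ outside $S(t)$ is either dormant or live with positive cost. By (1) and (11),

$$H(t)\ \ge\ -2\epsilon^5+\sum_{j\in L\setminus S(t):\ c_j<\tau}\lambda_jc_j .\tag{12}$$

Next let $t\ge\tau+\eta$, and suppose $\tau\le1/\epsilon$. Then $S(t)$ contains $\{c\le\tau\}\setminus Z$. A dormant state with $0<c_j\le\tau$ has $\kappa_j<\epsilon^8<1/c_j$. So $\lambda_j=\kappa_j$ and $\lambda_jc_j\le\epsilon^7$. By (1),

$$H(t)\ \le\ 2\epsilon^5-\sum_{j\in S(t):\ c_j>\tau}\lambda_jc_j .\tag{13}$$

All terms in both sums are positive.

**Part (b).** If $\hat c_i\le2\epsilon$, then $c_i\le3\epsilon<\tau$ by (7). Now let $i$ be mature with $\hat c_i>2\epsilon$.

If $c_i\ge\tau$, then $\tau\le1/\epsilon$ and (13) applies at $t=\hat c_i+3\eta$. So $i$ is not included. If $c_i\le\tau$, then (12) applies at $t=\hat c_i-3\eta$. So $i$ is not excluded.

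**Part (c).** Let $i$ and $j$ be mature survivors. Then $c_j\ge\epsilon$, so $\lambda_jc_j\ge\epsilon^2$.

Suppose $c_i+5\eta<c_j<\tau$. Then $t=\hat c_i+3\eta$ is less than $c_j-\eta$, so $j$ appears in the sum in (12). This gives $H(t)\ge\epsilon^2-2\epsilon^5>\epsilon^3$, and $i$ would have been included.

Suppose instead $\tau<c_j<c_i-5\eta$. Then $\tau\le 1/\epsilon$ and $t=\hat c_i-3\eta$ exceeds $c_j+\eta$, so $j$ appears in the sum in (13). This gives $H(t)<-\epsilon^3$, and $i$ would have been excluded. ∎

The next lemma is the reason that $m$ does not multiply $\log\log T$.

**Lemma 6.** *Over all stages, step 2 measures a cost at most $14m+3K$ times.*

*Proof.* For a full stage $k$, let $k^-$ and $k^+$ be the previous and next full stages. The full stages in which a given state is live form a consecutive run. Call a live state $i$ *irregular* in stage $k$ if $k$ is among the first three or last two stages of its run, or if

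$$\eta_k/8<|c_i-\tau|\le3\eta_{k^-}.\tag{14}$$

Since $3\eta_{k+1}\le\eta_k/8$, a fixed state satisfies (14) in at most two full stages. So if $n_k$ is the number of irregular states in stage $k$, then $\sum_kn_k\le7m$.

Every other live state is *regular*. It was live in stage $k^-$, is mature, and survives stage $k^+$. The regular states form three groups:

$$c_i<\tau-3\eta_{k^-},\qquad |c_i-\tau|\le\eta_k/8,\qquad c_i>\tau+3\eta_{k^-}.$$

Within each group, costs differ by at most $\eta_k/4$. For the middle group this is immediate. For the other two it follows from Lemma 5(c) in stage $k^+$, since $5\eta_{k^+}\le\eta_k/4$.

The estimates from stage $k^-$ have error at most $\eta_{k^-}$. Hence the three groups do not interleave in the list of stage $k$. Cut this list before and after every irregular state, and between adjacent regular states of different groups. This leaves at most $2n_k+3$ blocks, and costs within a block differ by at most $\eta_k/4$.

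Once a state in a block is measured, every later state $j$ of that block has $|c_j-\hat c|\le\eta_k/4+\epsilon_k^7\le\eta_k/2$ and passes both tests. Each block therefore contains at most one measured state. Summing over stages proves the lemma. ∎

### 3.4 Proof of Theorem 1

**Exploring phases I and II.** By Lemma 3 and (6), their regret is $O(D+m\log m+K)$.

**Exploring phase III, stage 0.** This stage makes at most $m+2$ searches and $3m+1$ other checks, so $O(m\log m)$ checks in all. By Lemma 4, each has mass at least $v/2\ge v_0/2$ in the original units. By Lemmas 1 and 3, the regret is $O(m\log m)$.

**Exploring phase III, later stages.** In stage $k\ge1$, every checked signal has mass at least $(1-2\epsilon_k)V$, by (9) and Lemma 4. By Lemma 1, an accepted check has regret at most $3\epsilon_k$, and a rejected check has regret at most 2.

Each pass of a search has at most $1/\epsilon_k$ acceptances and one rejection, so a search has regret $O(1)$. By Lemma 6 there are $O(m+K)$ searches.

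Outside searches, a stage makes at most $3m+1$ checks. The accepted ones have total regret $O(m\epsilon_k)=O(1)$ per stage. The rejected ones are of three kinds:

- the check of $b(1)$, at most once per stage;
- screening tests, at most once per state over the whole phase;
- the two tests of step 2, at most twice per measured cost.

The later stages therefore have total regret $O(m+K)$.

**Exploiting phase.** By (9), the direct scheme with signal $x^K$ loses at most $\epsilon_K\le1/T$ per round.

Since $m\log m\le D$ and $K=O(\log\log T)$, the total regret is $O(D+\log\log T)$. ∎

## 4. A Matching Regret Lower Bound

**Theorem 2.** *For all $m\ge2$, $s\ge2$ and $T$,*

$$R_s(m,T)=\Omega\big(\min\{T/m,\ D\}+\min\{T,m\}+\log\log T\big).$$

*In particular, $R_s(m,T)=\Theta(D+\log\log T)$ whenever $T\ge mD$.*

The last term comes from the following known result.

**Theorem 3 (Feng, Tang and Xu 2022, Section 6).** *On two-state instances, every randomized policy with finite signal spaces has worst-case regret $\Omega(\log\log T)$.*

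**Overview of the proof.** Until some user accepts, the platform's behavior does not depend on the instance. Step 1 uses this to reduce the problem to a single round. Step 2 constructs a random instance on which every fixed scheme is unlikely to produce an acceptance.

**Step 1: Reduction to one round.**

**Lemma 7.** *Consider a random instance with a fixed prior. Suppose $V\ge\nu$ always, and $\mathbb E[U(\pi)]\le\alpha\le\nu/4$ for every fixed scheme $\pi$ with at most $s$ signals. Then every policy using such schemes has expected regret at least $\frac\nu2\min\{T,\lfloor1/(4\alpha)\rfloor\}$.*

*Proof.* Consider a reference run in which the policy is always told that the user chose action 0. Its schemes $\tilde\pi_t$ are independent of the instance. Couple the real run to it, so that they agree until the first acceptance.

Let $\mathcal E_t$ be the event that no acceptance occurs before round $t$. For $t\le1/(4\alpha)$, a union bound gives $\Pr[\mathcal E_t]\ge1-\alpha t\ge3/4$. The expected regret in round $t$ is therefore at least
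$$\mathbb E\big[(V-U(\tilde\pi_t))\mathbf 1[\mathcal E_t]\big]\ge3\nu/4-\alpha\ge\nu/2.\qquad∎$$

**Step 2: Hiding a pair and a ratio.** Let $m=2n$, where $n\ge32$ is a power of two, and let $\gamma=m^{-4}$. There are $n$ *common* states, each of probability $(1-\gamma)/n$, and $n$ *rare* states, each of probability $\gamma/n$.

Choose a common state $j^*$ uniformly. Independently, choose $k$ uniformly from $\{1,2,4,\dots,n/2\}$, and then a uniform set $G$ of $k$ rare states. Choose the utilities so that

$$\omega_i=1/k\ \text{ for } i\in G,\qquad \omega_{j^*}=-1,\qquad \omega_i=-1/\gamma\ \text{ otherwise}.$$

Then $B=1$ and $h(\lambda)<0$. The signal $\lambda_{G\cup\{j^*\}}$ is IC, so $V\ge1/(2n)$.

**Lemma 8.** *Every fixed scheme with at most $s$ signals has*
$$\mathbb E[U(\pi)]\le\frac{5\min\{s,m\}}{n^3\log n}.$$

*Proof.* For a signal $x$, let $\pi_i=x_i/\lambda_i$ be the probability of sending it in state $i$. Let $a_x$ be the largest $\pi_i$ over rare states. Let $b_x$ be the largest $\pi_j$ over common states, attained at $j_x$. These depend only on the scheme.

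The sum of all IC signals is IC. Hence the values $\pi_j$, summed over IC signals and common states $j\ne j^*$, total at most $\gamma$. The values $\pi_{j^*}$, summed over IC signals with $j_x\ne j^*$, also total at most $\gamma$, because $\pi_{j^*}\le\pi_{j_x}$. Rare states contribute at most $\gamma$ to the payoff. Therefore

$$U(\pi)\le2\gamma+\frac1n\sum_xb_x\,\mathbf 1[x\text{ is IC and }j_x=j^*].\tag{15}$$

Fix a signal, and write $a=a_x$ and $b=b_x$. We may assume $a,b>0$, since otherwise its term in (15) vanishes. Let $S$ be the nonempty set of rare states with $\pi_i>\gamma a$.

Suppose the signal is IC and $j_x=j^*$. The good states contribute at most $a$ to $h(x)$, while a state in $S\setminus G$ would contribute less than $-a$. So $S\subseteq G$. Moreover,

$$b\le\frac1k\sum_{i\in G}\pi_i\le\frac{a(|S|+n\gamma)}k\le\frac{2a|S|}k.$$

Given $k$, the event $S\subseteq G$ has probability at most $(k/n)^{|S|}\le2^{1-|S|}k/n$. The powers of two $k\le2a|S|/b$ sum to at most $4a|S|/b$. Thus

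$$b\cdot\Pr[x\text{ is IC and }j_x=j^*]\ \le\ b\cdot\frac1n\cdot\frac1{\log n}\cdot\frac{2^{1-|S|}}n\cdot\frac{4a|S|}b\ \le\ \frac{4a}{n^2\log n}.$$

Finally, $\sum_xa_x\le\min\{s,n\}$, since each $a_x\le1$ and each rare state's sending probabilities sum to 1. Substituting into (15) proves the lemma. ∎

*Proof of Theorem 2.* The function $R_s(m,T)$ is nondecreasing in $m$, because a platform can privately split a state into identical copies and simulate a policy for the larger instance. Theorem 3 thus gives the term $\log\log T$ for every $m$, and this covers the other two terms when $m$ is bounded.

For large $m$, round $m$ down to a power of two. Lemmas 7 and 8, with $\nu=1/(2n)$, give $\Omega(\min\{T/m,D\})$.

For the remaining term, give state 1 probability $1/2$ and spread the rest evenly. Choose $i^*\ne1$ uniformly, and put $\omega_{i^*}=1$ and $\omega_i=-2$ for all other $i$. Pooling $i^*$ with half of state 1 shows that $V\ge1/4$. A nonzero signal can be IC only if $i^*$ is the unique maximizer of $x_i/\lambda_i$. Hence $\mathbb E[U(\pi)]\le1/(m-1)$, and Lemma 7 gives $\Omega(\min\{T,m\})$.

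The largest of these three bounds is at least a third of their sum. Combining this with Theorem 1 gives the final claim. ∎

## 5. Extensions

**Unknown horizon.** Run the policy repeatedly, with horizons $T_j$ given by $\log\log T_j=2^j\lceil D\rceil$ for $j=0,1,\dots$. Run $j$ has regret $O(2^jD)$, even if it is cut short. If run $j\ge1$ is reached, then $2^jD\le2\log\log T$. So the bound of Theorem 1 holds without knowledge of $T$.

**Users with misspecified beliefs.** Suppose $\lambda$ has full support and users hold an unknown prior $\lambda'$. They behave like correctly informed users with costs $c_i\lambda_i'/\lambda_i$, and Theorem 1 applies to that instance.

**State-dependent platform utility.** Suppose action 1 pays the platform a known amount $\xi_i\in(0,1]$ in state $i$, and action 0 pays nothing. Multiply $\lambda_i$ and each $x_i$ by $\xi_i$, and divide $c_i$ by $\xi_i$. An IC signal $x$ then earns $|x|$, and every signal $x$ is sent with probability at least $|x|$. The proof of Theorem 1 uses only lower bounds on sending probabilities, so it still applies.

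## 6. Conclusions and Future Work

For $T\ge mD$, the minimax regret of online Bayesian recommendation is $\Theta(D+\log\log T)$. Not knowing the user's ranking of the states therefore adds a cost that is independent of the horizon. This cost is inversely proportional to the number of signals until there are $m$ of them.

**Short horizons.** Theorem 2 also shows that the regret is $\Theta(T)$ for $T\le m$. We have not determined its exact order for $m<T<mD$. With unrestricted schemes, our bounds differ there by at most a factor $O(\log m)$.

**Heterogeneous users.** Lemma 6 relies on a single threshold $\tau$ shared by all rounds. It would be interesting to know which models with user contexts still admit regret that is additive in $m$ and $\log\log T$.
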